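\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cb}{\mathcal{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{\intercal}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\vout}{v_{\mathrm{out}}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rDeg}{rDeg}
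\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\spec}{sp}

\title{Strong convergence in the universal enveloping traffic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Au and Male showed that the universal enveloping traffic space of a tracial $*$-probability space $(\A,\varphi)$ is the free product of $\A$, its transpose, and an algebra that is commutative and Gaussian up to degeneracy. Their theorem governs normalized traces of graph operations in unitarily invariant random matrices. We prove the corresponding theorem for operator norms, where the free product alone gives the wrong answer. We represent the three factors on the $L^2$-space of the diagonal algebra and identify their reduced free product with the image of this representation in the Calkin algebra. We then show that bounded graph operations in a strongly convergent unitarily invariant ensemble, with vertex weights that depend on the ensemble itself, converge strongly to operators on this space. The free product gives the essential spectrum, the degenerate traffics become finite rank operators, and the discrete spectrum gives every outlier together with its multiplicity.
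\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Free probability describes polynomials in independent unitarily invariant random matrices at two levels. Asymptotic freeness gives their normalized traces. Strong asymptotic freeness \cite{HT05,CM14} gives their operator norms, and so rules out eigenvalues away from the bulk.

Traffic probability \cite{Mal20} replaces polynomials by graph operations. These include the transpose, the entrywise product $\circ$, and the diagonal matrix $\rDeg$ of row sums. For normalized traces, the theory is well understood. C\'ebron, Dahlqvist, and Male \cite{CDM} showed that a unitarily invariant family with limit in $(\A,\varphi)$ converges in the \emph{universal enveloping (UE) traffic space} $(\B,\psi_\B)$ of $\A$. Extending \cite{MP16,CDM}, Au and Male \cite{AM20} proved the free product decomposition
\begin{equation}\label{eq:AM}
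\B=\A*\A^\tp*\Theta(\B).
\end{equation}
Here $\Theta(\B)$ is spanned by the graph operations whose roots coincide or lie on a common cycle. Call an element \emph{degenerate} if it is orthogonal to all of $\B$. Up to degeneracy, $\Theta(\B)$ equals the diagonal algebra $\Delta(\B)$, which is spanned by rooted trees and generated by Gaussian variables \cite{AM20}.

One might expect \eqref{eq:AM} to compute operator norms as well, but it does not. If $W_N$ is a GUE matrix, then $W_N\circ W_N^\tp$ has a degenerate limit and its norm tends to $1$. Strong asymptotic freeness fails even for polynomials in GUE matrices and bounded functions of their row sums (Example \ref{eg:failure}). In this article, we find the object that does compute the norms. It is an extension of the free product by the compact operators.

Several works come close to this question. At the level of traces, Yang \cite{Yan20} proved that Gaussian matrices are asymptotically free from diagonal matrices computed from them by entrywise nonlinear iterations. Gorini, Jones, Kunisky, and Pesenti \cite{GJKP26} extended the cactus and tree calculus to deterministic matrices. Speicher and Wendel \cite{SW24} found the bulk spectrum of entrywise functions of invariant matrices. At the level of extreme eigenvalues, Celentano \cite{Cel22} bounded the Hessian of the TAP free energy near the iterates of approximate message passing (AMP). Chen and El Alaoui \cite{CE26} proved a strong form of state evolution for a different iteration, whose iterates are matrices. Outliers caused by independent spikes are treated in \cite{BBCF17,CDG22}. We know of no earlier theorem that gives the limiting norm of a general graph operation, or of a general polynomial in an invariant ensemble and diagonal matrices built from it.

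\subsection{Background}

Throughout, $(\A,\varphi)$ is a countably generated unital $*$-algebra with a faithful tracial state. We assume that $\A\ne\C$ and that every $a\in\A$ acts on $L^2(\A,\varphi)$ with finite norm $\|a\|$. We write $\mathring\A=\ker\varphi$, and $\A^\tp$ for the opposite algebra.

On $\C^N$ we use the normalized inner product $\langle x,y\rangle=N^{-1}\sum_i\bar x_iy_i$ and the normalized norms $\|x\|_p$. Thus $\kb xy=N^{-1}xy^*$. We write $\tr$ for the normalized trace and $\Delta(B)=B\circ I$ for the diagonal part of a matrix.

\begin{defn}[Bounded graph operation]
A \emph{graph operation} $g$ is a finite connected directed multigraph $(V,E)$ with two roots $\vin,\vout$, possibly equal. It acts on matrices $(B_e)_{e\in E}$ by
\[
Z_g\big((B_e)_e\big)(i,j)=\sum_{\substack{\phi:V\to[N]\\ \phi(\vout)=i,\ \phi(\vin)=j}}\ \prod_{e\in E}B_e\big(\phi(\operatorname{tar}e),\phi(\operatorname{src}e)\big).
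\]
Let $\hat g$ be $g$ with an additional edge joining the roots. We say that $g$ is \emph{bounded} if $\hat g$ has no cut-edge.
\end{defn}

These operations obey dimension-free norm bounds \cite{MS12}. The simplest unbounded operation is $\rDeg$, which has norm of order $\sqrt{\log N}$ on a GUE matrix. In a theorem about norms, such diagonal traffics should therefore enter through bounded functions. To form these functions, we need a concrete model of the diagonal algebra.

\begin{defn}[Gaussian model]\label{def:gauss}
We identify a complex inner product space $K$ with a space of centered, jointly Gaussian variables satisfying $\E[\bar kk']=\langle k,k'\rangle$ and $\E[kk']=0$. Orthogonal subspaces of $K$ are then independent. By a \emph{function of} $k_1,\dots,k_r$ we always mean $F(k_1,\dots,k_r)$, where $F:\C^r\to\C$ is continuous and of polynomial growth.

Let $\V(K)$ be the algebra of functions of finitely many elements of $K$, and let $M(K)$ be the orthogonal complement of $K$ in $\V(K)$. If $v$ is a function of orthonormal $k_1,\dots,k_r$, then $v-\sum_i\langle k_i,v\rangle k_i$ is orthogonal to $K$ by independence. Hence $\V(K)=M(K)\oplus K$, and $K\subset K'$ implies $M(K)\subset M(K')$.

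Using algebraic tensor products, set
\[
K_0=0,\qquad K_{n+1}=\mathring\A\otimes M(K_n).
\]
These spaces increase. From now on $K=\bigcup_nK_n$, $M=M(K)$, and $\V=\V(K)$. Then $K=\mathring\A\otimes M$ is infinite-dimensional. Writing $1\otimes m=m$, we obtain an isometric identification
\[
\V=M\oplus K=\A\otimes M.
\]
Let $\Hi$ be the $L^2$-completion of $\V$, let $J$ be complex conjugation on $\Hi$, and let $\Cb$ be the algebra of bounded elements of $\V$. We represent $\A$, $\A^\tp$, and $\Cb$ on $\Hi$ by
\[
\pi(a)(b\otimes m)=ab\otimes m,\qquad \pi(a^\tp)=J\pi(a^*)J,\qquad \pi(d)v=dv.
\]
All of these operators are bounded and preserve $\V$.
\end{defn}

Proposition \ref{prop:identify} identifies $\Hi$ with $L^2(\Delta(\B),\psi_\B)$, in such a way that $\pi(a)$ becomes $d\mapsto\rDeg(ad)$. The algebra $\Cb$ contains every bounded continuous function of finitely many tree traffics, and also nested expressions of this kind. The splitting $M\oplus K$ abstracts the divergence-free correction of orthogonal AMP \cite{MaP17}.

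\begin{defn}[The algebra $\TT$]
Let $\PP=\A*\A^\tp*\Cb$ be the algebraic unital free product, with free product trace $\psi$, where $\Cb$ carries the state $\E$. We call the elements of the three factors \emph{letters}. The trace $\psi$ is faithful, and the reduced free product $\PP_\red$ is the completion of $\PP$ for the norm
\[
\|p\|_\red=\lim_{n\to\infty}\psi\big((p^*p)^n\big)^{1/2n}.
\]
The representation $\pi$ extends to $\PP$, and we define the $*$-algebra
\[
\TT=\pi(\PP)+\operatorname{span}\{\kb uv:u,v\in\V\}\subset B(\Hi).
\]
\end{defn}

\begin{defn}[Matrix model]\label{def:model}
A \emph{matrix model} is a sequence of unital $*$-homomorphisms $\rho_N:\A\to\Mat_N(\C)$ that converges \emph{strongly}, meaning that $\tr\rho_N(a)\to\varphi(a)$ and $\|\rho_N(a)\|\to\|a\|$ for all $a\in\A$. Given Haar unitary matrices $U_N$, we set
\[
X_N(a)=U_N\rho_N(a)U_N^*.
\]
\end{defn}

Random unitarily invariant ensembles are covered by conditioning on $\rho_N$. Examples include independent GUE matrices \cite{HT05}, independent Haar unitary matrices \cite{CM14}, and any Hermitian invariant ensemble that converges strongly to a variable with infinite spectrum.

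Every $v\in\V$ is a recipe for a vector $v_N\in\C^N$. Precisely, there is a unique linear map $v\mapsto v_N$ such that
\begin{equation}\label{eq:eval}
F(v^1,\dots,v^r)_N=F(v^1_N,\dots,v^r_N),\qquad (\pi(a)v)_N=X_N(a)v_N,
\end{equation}
where $F$ is applied entrywise (Lemma \ref{lem:eval}). For example, $(\pi(a)1)_N$ is the vector of row sums of $X_N(a)$. We extend the assignments
\[
a\mapsto X_N(a),\qquad a^\tp\mapsto X_N(a)^\tp,\qquad d\mapsto\diag(d_N)
\]
to a $*$-homomorphism $p\mapsto p_N$ on $\PP$.

\subsection{Statement of results}

The first result requires no matrix model. It locates the free product inside the representation $\pi$.

\begin{thm}\label{thm:calkin}
For every $p\in\PP$, the essential norm of $\pi(p)$ equals $\|p\|_\red$. Consequently, the norm closure of $\TT$ fits into an exact sequence
\[
0\longrightarrow\mathbb K(\Hi)\longrightarrow\overline\TT\longrightarrow\PP_\red\longrightarrow0,
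\]
where $\mathbb K(\Hi)$ denotes the compact operators.
\end{thm}

In particular, in a decomposition $T=\pi(p)+\sum_\beta\kb{u^\beta}{v^\beta}$ of $T\in\TT$, the element $p$ is unique. We call it the \emph{symbol} of $T$. Given a matrix model, we can then define
\[
T_N=p_N+\sum_\beta\kb{u^\beta_N}{v^\beta_N}.
\]

\begin{thm}\label{thm:strong}
Fix a matrix model. Let $T\in\TT$ have symbol $p$, and let $u,v\in\V$. Almost surely,
\[
\|T_N\|\to\|T\|,\qquad \tr T_N\to\psi(p),\qquad \langle u_N,T_Nv_N\rangle\to\langle u,Tv\rangle.
\]
\end{thm}

The next theorem shows that $\TT$ absorbs every bounded graph operation, with an error that vanishes in operator norm. We write $B_N\approx B_N'$ if $\|B_N-B_N'\|\to0$ almost surely.

\begin{thm}\label{thm:graph}
Fix a matrix model. For every bounded graph operation $g$ and all labels $T^e\in\TT$, there is a unique $T\in\TT$ such that
\[
Z_g\big((T^e_N)_e\big)\approx T_N.
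\]
The operator $T$ is given by an algorithm that does not involve the model. If $g$ has no cut-edge, then the symbol of $T$ lies in $\Cb$.
\end{thm}

Now let $t$ be a linear combination of bounded graph operations with edge labels in $\A\cup\Cb$, and let $t_N$ be the corresponding random matrix. Theorem \ref{thm:graph} attaches an operator $\pi(t)\in\TT$ to $t$, and Theorem \ref{thm:strong} gives
\[
\|t_N\|\to\|\pi(t)\|\qquad\text{almost surely.}
\]
Passing to symbols and taking traces recovers the matrix form of \eqref{eq:AM}: the three factors are asymptotically free, and the bounded operations that define $\Theta(\B)$ collapse onto the diagonal. The part that \eqref{eq:AM} discards is now explicit, since $\tr(t_N^*t_N)\to0$ if and only if $\pi(t)$ has finite rank. The operator $\pi(t)$ also determines the outliers.

\begin{cor}\label{cor:outliers}
Let $T\in\TT$ be self-adjoint, and let $S_N\approx T_N$ be Hermitian. The following hold almost surely.
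\begin{enumerate}
\item The empirical spectral distribution of $S_N$ converges to the law of the symbol of $T$. The support of this law is $\spec_\ess(T)$.
\item $\spec(S_N)\to\spec(T)$ in the Hausdorff metric.
\item Let $\lambda\notin\spec_\ess(T)$ be an eigenvalue of $T$ with eigenprojection $\Pi$. Let $I$ be a compact interval with $\lambda$ in its interior and $I\cap\spec(T)=\{\lambda\}$. For large $N$, the spectral projection $\Pi_N$ of $S_N$ on $I$ has the same rank as $\Pi$. Moreover, $\langle u_N,\Pi_Nv_N\rangle\to\langle u,\Pi v\rangle$ for given $u,v\in\V$.
\end{enumerate}
\end{cor}

Section \ref{sec:apps} contains examples. For instance, we show that $W_N+f(\rDeg W_N)$ has no outliers for any bounded continuous real function $f$.

Unlike \cite{AM20}, we assume that the variables are bounded, as a statement about norms requires. The hypothesis that $\rho_N$ is a homomorphism cannot simply be dropped (Remark \ref{rem:relations}). We do not treat orthogonally invariant ensembles or general Wigner matrices.

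\section{Rigid structures in operator norm}

\subsection{The free product as a Calkin image}

We use the following case of a theorem of Hasegawa \cite[Corollary 4.2.3]{Has}. Let $(A_i,\varphi_i)$, $i=1,2,3$, be unital $C^*$-algebras with faithful states, and let $\sigma_i$ be unital $*$-homomorphisms from $A_i$ into a $C^*$-algebra $Q$. Suppose that projections $P_1,P_2,P_3\in Q$ sum to $1$ and satisfy
\begin{equation}\label{eq:pingpong}
(1-P_i)\sigma_i(a)(1-P_i)=\varphi_i(a)(1-P_i),\qquad a\in A_i.
\end{equation}
Then the $\sigma_i$ extend to a $*$-homomorphism on the reduced free product.

\begin{proof}[Proof of Theorem \ref{thm:calkin}]
Let $P_1$ be the projection onto the closure of $K$, and let $P_2=JP_1J$. These are orthogonal because $\E[kk']=0$. Set $q=P_1+P_2$ and $P_3=1-q$. Since $\pi(\mathring\A)M\subset K$, relation \eqref{eq:pingpong} holds for $\A$ and $P_1$. Conjugating by $J$ gives it for $\A^\tp$ and $P_2$.

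Let $d\in\Cb$ be a function of $k_1,\dots,k_r$, and let $q_0$ be the projection onto the span of the $k_i$ and $\bar k_i$. The variables in the range of $q-q_0$ are jointly independent of $d$, so
\[
(q-q_0)\pi(d)(q-q_0)=\E[d](q-q_0).
\]
As $q_0$ has finite rank, \eqref{eq:pingpong} holds for $\Cb$ and $P_3$ in the Calkin algebra. The three relations pass to the $C^*$-completions, and Hasegawa's theorem gives $\|\pi(p)\|_\ess\le\|p\|_\red$.

For the converse, represent the Calkin algebra faithfully on a Hilbert space. Since $\dim K=\infty$, there is a unit vector $\eta$ in the range of $q$. By \eqref{eq:pingpong}, a centered letter from the $i$th factor maps the range of $1-P_i$ into the range of $P_i$. Call a product of centered letters \emph{reduced} if consecutive letters come from different factors. A reduced word that begins and ends in $\Cb$ then maps $\eta$ into the range of $P_3$, which is orthogonal to $\eta$.

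Let $\Cb'$ be the unital $*$-algebra generated by the letters of $p$ from $\Cb$. Choose a centered unitary $u\in\Cb$ that is independent of $\Cb'$, for instance a suitable function of a new element of $K$. If $w$ is a reduced word in $\A$, $\A^\tp$, and $\Cb'$, then merging adjacent diagonal letters turns $\bar uwu$ into a reduced word that begins and ends in $\Cb$. The vector state at $u\eta$ therefore vanishes on $w$, and so it agrees with $\psi$ on $\A*\A^\tp*\Cb'$. Hence $\|\pi(p)\|_\ess^{2n}\ge\psi((p^*p)^n)$ for all $n$, which proves the reverse inequality.

Finally, $\overline\TT$ contains $\mathbb K(\Hi)$ because $\V$ is dense. The quotient is the completion of $\PP$ in the essential norm.
\end{proof}

\subsection{Evaluation and conditioning}

We take all random objects with different values of $N$ to be independent. By the Borel--Cantelli lemmas, our almost sure limits then hold for every coupling. We often suppress $N$, and $C,c>0$ denote constants that do not depend on it.

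If $F$ is $L$-Lipschitz on the unitary group for the unnormalized Hilbert--Schmidt norm, then by \cite[Corollary 17]{MM13},
\begin{equation}\label{eq:conc}
\mathbb P\big(|F(U)-\E F(U)|>\varepsilon\big)\le4e^{-cN\varepsilon^2/L^2}.
\end{equation}
We record a standard consequence. Let $(\gamma_i)$ be a uniformly random orthonormal family of bounded size in a subspace of bounded codimension. Suppose that it is independent of a matrix $B$ and a vector $x$ with $\|B\|,\|x\|_2=O(1)$. Then, almost surely,
\begin{equation}\label{eq:frame}
\begin{gathered}
\langle\gamma_i,B\gamma_j\rangle-\delta_{ij}\tr B\to0,\qquad \langle\bar\gamma_i,B\gamma_j\rangle\to0,\\
\langle x,\gamma_i\rangle\to0,\qquad \|B\gamma_i\|_\infty=o(\sqrt N).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:eval}
There is a unique linear map $v\mapsto v_N$ satisfying \eqref{eq:eval}. Moreover, $\|d_N\|_\infty\le\|d\|_\infty$ for $d\in\Cb$, and $(\pi(p)v)_N=p_Nv_N$ for $p\in\PP$.
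\end{lemma}

\begin{proof}
Suppose that the map has been defined linearly on $K_n$. An element of $\V(K_n)$ can be written as $F(k^1,\dots,k^r)$ with the $k^i$ linearly independent, and we send it to $F(k^1_N,\dots,k^r_N)$. Any two such expressions can be rewritten in terms of one linearly independent family. That family has a law of full support, so the two continuous functions agree everywhere. The extension is therefore well defined and commutes with entrywise functions. It also satisfies the stated bound.

Next, define the map on $K_{n+1}$ by $(a\otimes m)_N=X_N(a)m_N$. By induction this extends the definition on $K_n$. Each step is forced by \eqref{eq:eval}, which gives uniqueness. In the end $(a\otimes m)_N=X_N(a)m_N$ for all $a\in\A$ and $m\in M$. Since $X_N$ is a homomorphism, the second identity in \eqref{eq:eval} follows. Complex conjugation gives the same identity for $\A^\tp$, and hence for $\PP$.
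\end{proof}

\begin{defn}[Adapted system]
An \emph{adapted system} consists of orthonormal elements $a_0=1,a_1,\dots,a_s$ of $\A$ and orthonormal elements $m_1,\dots,m_r$ of $M$ with the following property. Writing $k_{jl}=a_j\otimes m_l$, each $m_l$ is a function of $(k_{jl'})_{j\ge1,\,l'<l}$. The system \emph{generates} $v$ if $v$ is a function of $(k_{jl})_{j\ge1,\,l\le r}$.
\end{defn}

Every finite subset of $\V$ is generated by an adapted system. Indeed, a finite subset of $\V(K_{n+1})$ consists of functions of $E\otimes L$, where $E\subset\mathring\A$ and $L\subset M(K_n)$ are finite-dimensional. By induction on $n$, some adapted system generates a basis of $L$. Extend $(a_j)$ and $(m_l)$ by the Gram--Schmidt process until their spans contain $E$ and $L$.

Given an adapted system, set
\[
y_{jl}=(k_{jl})_N,\qquad y'_{jl}=U^*y_{jl}=\rho_N(a_j)y'_{0l},
\]
and let $\F_N$ be the $\sigma$-algebra generated by these vectors. The next lemma is a form of state evolution. Its proof follows the conditioning method of \cite{Bol14,RSF19,Fan22}.

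\begin{lemma}\label{lem:SE}
Given $\F_N$, the matrix $U$ is uniform among the unitaries that send $y'_{jl}$ to $y_{jl}$ for all $j,l$. Moreover, $\langle u_N,v_N\rangle\to\langle u,v\rangle$ almost surely for all $u,v\in\V$.
\end{lemma}

\begin{proof}
Suppose that $U$ is uniform among the unitary extensions of a known isometry $S'\to S$. Then $U$ sends a known orthonormal family in $S'^\perp$ to a uniform one in $S^\perp$. After this image is revealed, $U$ is uniform among the extensions of the enlarged isometry. The same holds for $U^*$. At stage $l$, the vector $y_{0l}$ is known from the earlier stages. We reveal $y'_{0l}=U^*y_{0l}$, which determines all the $y'_{jl}$, and then we reveal $y_{jl}=Uy'_{jl}$. This proves the first claim.

We show by induction on $l$ that there are independent standard complex Gaussian vectors $Z_{jl}$, $j\ge1$, such that almost surely
\begin{equation}\label{eq:coupling}
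\|y_{jl}-Z_{jl}\|_p\to0\qquad\text{for all }p<\infty.
\end{equation}
Assume this for the stages before $l$, and let $v=F(k)$ be a function of the Gaussian variables of those stages. Uniform continuity on compact sets and the boundedness of higher moments give $\|v_N-F(Z)\|_p\to0$. The law of large numbers, with a fourth moment bound, then gives
\begin{equation}\label{eq:lln}
\langle1,v_N\rangle\to\E v\qquad\text{almost surely.}
\end{equation}
In particular, the earlier vectors $y_{jl'}$ together with $y_{0l}$ have bounded $p$-norms, and their Gram matrix tends to the identity.

It follows that $y'_{0l}$ is within $o(1)$ in $\|\cdot\|_2$ of a uniform unit vector orthogonal to the earlier $y'_{jl'}$. By \eqref{eq:frame},
\[
\langle y'_{jl},y'_{j'l}\rangle\to\varphi(a_j^*a_{j'})=\delta_{jj'},\qquad \langle y'_{jl},y'_{j'l'}\rangle\to0\quad(l'<l).
\]
Let $S'$ be the span of $y'_{0l}$ and the earlier $y'_{jl'}$, and let $S=US'$. Project $y'_{1l},\dots,y'_{sl}$ onto $S'^\perp$ and orthonormalize them to obtain $\eta_1,\dots,\eta_s$. The family $(U\eta_j)$ is uniform in $S^\perp$. We may therefore realize it as the orthonormalization of the projections onto $S^\perp$ of fresh Gaussian vectors $Z_{1l},\dots,Z_{sl}$.

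In both orthonormalizations, the Gram matrix of all the vectors involved tends to the identity. Hence $y_{jl}-Z_{jl}$ is a linear combination of $y_{0l}$, the earlier $y_{j'l'}$, and the $Z_{j'l}$, with coefficients that tend to zero. All of these vectors have bounded $p$-norms, which proves \eqref{eq:coupling}.

Thus \eqref{eq:lln} holds for every element of $\V$. We apply it to $\bar uv$.
\end{proof}

We can now connect the Gaussian model to the UE traffic space. The proofs of the main theorems do not use this connection. For a rooted tree $t$ with labels in $\A$, define $\hat t\in\V$ recursively. The trivial tree gives $1$, and gluing trees at the root corresponds to multiplication. The trees $\rDeg(at)$ and $\rDeg(a^\tp t)$ give $\pi(a)\hat t$ and $\pi(a^\tp)\hat t$. By Lemma \ref{lem:eval}, the value of $t$ on $X_N$ is $\diag(\hat t_N)$.

\begin{prop}\label{prop:identify}
The map $t\mapsto\hat t$ induces a unitary $L^2(\Delta(\B),\psi_\B)\to\Hi$.
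\end{prop}

\begin{proof}
Trees span $\Delta(\B)$ up to degeneracy \cite{AM20}, and the map respects products and adjoints. It suffices to show that $\E\hat t=\psi_\B(t)$ and that the $\hat t$ span a dense subspace.

Let $v=F(k_1,\dots,k_r)$ be a polynomial in variables $k_i=b_i\otimes m_i\in K$ and their conjugates. By Gaussian integration by parts, its component in $K$ is $\sum_i\E[\partial_iF]k_i$, where $\partial_i$ is the holomorphic derivative. If $m$ is its component in $M$, then
\[
\pi(a)v=a\otimes m+\sum_i\E[\partial_iF]\,ab_i\otimes m_i.
\]
By induction and Wick's formula, $\E\hat t$ is a polynomial in the $*$-moments of the labels, and this polynomial depends only on the tree. The same is true of $\psi_\B(t)$, which is by definition a sum of products of free cumulants.

Take $\A=\Mat_k(\C)$ and $\rho_N(a)=a\otimes I_{N/k}$. Then $\tr t(X_N)\to\E\hat t$ almost surely by Lemma \ref{lem:SE}. By \cite[Theorem 1.1]{CDM}, the mean of $\tr t(X_N)$ tends to $\psi_\B(t)$ and its second moment is bounded. So the two polynomials agree on matrices of every size. No polynomial relation among traces of cyclically distinct words holds in all dimensions \cite{Pro76}, so the polynomials are equal.

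For density, suppose that the span of the $\hat t$ contains a dense subspace of $K_n$. Polynomials in this subspace and its conjugate are dense in $\V(K_n)$. Their components in $M$ lie in the span and are dense in $M(K_n)$. Applying $\pi(\mathring\A)$, we obtain a dense subspace of $K_{n+1}$, and we conclude by induction.
\end{proof}

\subsection{Strong freeness from the transpose}

We first treat diagonal matrices that do not depend on $U$. We use three known results. Let $G_N$ be a GOE matrix, let $H_N$ be a finite family of deterministic matrices of bounded norm, and let $s$ be a standard semicircular element free from $(\Mat_N(\C),\tr)$. Write $\tau$ for the free product trace, and let $Q$ be a $*$-polynomial.

\begin{itemize}
\item[(F1)] $\E\tr Q(G_N,H_N)-\tau(Q(s,H_N))\to0$. This is \cite[Theorem 5.4.5]{AGZ10}, applied along subsequences on which $H_N$ converges in distribution.
\item[(F2)] If $Q$ is self-adjoint and $\delta>0$, then almost surely, for large $N$, the spectrum of $Q(G_N,H_N)$ lies within $\delta$ of the spectrum of $Q(s,H_N)$ \cite[Section 4]{FSW21}.
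\item[(F3)] If finitely many families each converge strongly, then their reduced free product converges strongly to the reduced free product of the limits \cite{Sko15,Pis16}.
\end{itemize}

\begin{prop}\label{prop:free}
Let $D_N$ be a finite family of deterministic diagonal matrices of bounded norm that converges in $*$-distribution to a family $d$. Let $p$ be a $*$-polynomial in $\A$, $\A^\tp$, and $d$, and let $p_N$ be its value at $X_N$, $X_N^\tp$, and $D_N$. Then $\tr p_N$ converges to the free product trace of $p$, in mean and almost surely. If $D_N$ converges strongly, then $\limsup_N\|p_N\|\le\|p\|_\red$ almost surely.
\end{prop}

\begin{proof}
As in \cite{CM14}, we build a unitary matrix from a Gaussian one by functional calculus. Choose a continuous function $h$ from $\mathbb R$ to the unit circle that sends the semicircle law to the uniform law. Let $V=h(G_N)$, with $G_N$ independent of $U$. The matrix $V$ is unitary and \emph{symmetric}, and $VU$ is again Haar distributed. Replacing $U$ by $VU$ turns $(X,X^\tp,D)$ into
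\[
(VXV^*,\ V^*X^\tp V,\ D).
\]
Condition on the sequence $(U_N)$, and approximate $h$ by polynomials on $[-3,3]$. By (F1) and (F2), the expected trace of $p$ at this triple is asymptotic to its trace at
\[
(vXv^*,\ v^*X^\tp v,\ D),\qquad v=h(s),
\]
and its norm is asymptotically at most the norm there.

Here $v$ is a Haar unitary free from $\Mat_N(\C)$. The algebras $v^j\Mat_N(\C)v^{-j}$, $j\in\{1,-1,0\}$, are free, because an alternating product of centered elements from them is a reduced word in $\Mat_N(\C)$ and nonzero powers of $v$. Each of the three families converges separately. This gives the limit of the expected trace, and (F3) gives the bound on the norm. Almost sure convergence of the trace follows from \eqref{eq:conc}.
\end{proof}

\subsection{Resampling and convergence of norms}

Fix finitely many letters, closed under adjoints, and let $\PP_0\subset\PP$ be the unital algebra that they generate. Choose an adapted system that generates the letters from $\Cb$. The corresponding diagonal matrices are then $\F_N$-measurable. For a unitary $\tilde U$ and $p\in\PP_0$, let $\tilde p_N$ be the matrix obtained by replacing $U$ with $\tilde U$ in the letters from $\A\cup\A^\tp$ and keeping the diagonal letters.

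\begin{lemma}\label{lem:resample}
There are a Haar unitary $\tilde U$ independent of $\F_N$ and a uniform orthonormal family $(\gamma_i)$ of bounded size independent of $U$ such that, almost surely, the following hold for all $p\in\PP_0$.
\begin{enumerate}
\item $\tr\tilde p_N\to\psi(p)$ and $\limsup_N\|\tilde p_N\|\le\|p\|_\red$.
\item Up to an error of vanishing norm, $p_N-\tilde p_N$ is a sum of boundedly many terms $\kb{w_Nz}{x}$. Here $w$ is a word in the fixed letters, $z\in\{y_{jl},\bar y_{jl},\gamma_i,\bar\gamma_i\}$, and $\|x\|_2=O(1)$.
\item Each of these vectors satisfies $\|w_Nz\|_\infty=o(\sqrt N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(e_i)$ be the orthonormalization of the $y_{jl}$, and let $(\gamma_i)$ be a uniform orthonormal family of the same size, independent of $U$. Let $L$ be the span of both families. Choose a unitary $R$, measurably in $(e,\gamma)$, such that $Re_i=\gamma_i$ and $R=I$ on $L^\perp$. Set $\tilde U=RU$.

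By Lemma \ref{lem:SE}, given $\F_N$ and $\gamma$, the matrix $\tilde U$ is uniform among the unitaries that send the $\F_N$-measurable vectors $U^*e_i$ to $\gamma_i$. Averaging over $\gamma$ shows that $\tilde U$ is Haar distributed given $\F_N$.

The diagonal letters converge strongly almost surely. Indeed, a polynomial in them is an element $d\in\Cb$. Its moments converge by Lemma \ref{lem:SE}, and $\|d_N\|_\infty\le\|d\|_\infty$ by Lemma \ref{lem:eval}. Conditioning on all the $\F_N$, we obtain (1) from Proposition \ref{prop:free}.

For (2), note that
\[
RXR^*-X=(R-I)XR^*+X(R^*-I),
\]
and that $R-I$ and $R^*-I$ have range in $L$. By Lemma \ref{lem:SE} and \eqref{eq:frame}, the projection onto $L$ equals $\sum\kb{y_{jl}}{y_{jl}}+\sum\kb{\gamma_i}{\gamma_i}+o(1)$. This proves (2) for a letter from $\A$. For a letter from $\A^\tp$, we use $(RXR^*)^\tp=\bar RX^\tp\bar R^*$ and the conjugate of $L$. The general case follows by telescoping, keeping the original letters on the left.

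If $z=y_{jl}$ or $\bar y_{jl}$, then $w_Nz=v_N$ for some $v\in\V$, and $\|v_N\|_\infty\le N^{1/4}\|v_N\|_4=O(N^{1/4})$. If $z=\gamma_i$ or $\bar\gamma_i$, then (3) is part of \eqref{eq:frame}, since $w_N$ is independent of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Write $T=\pi(p)+f$ with $f=\sum_\beta\kb{u^\beta}{v^\beta}$, and apply Lemma \ref{lem:resample} to the letters of $p$ and their adjoints. Parts (1) and (2) give $\tr q_N\to\psi(q)$ for all $q\in\PP_0$, and hence $\tr T_N\to\psi(p)$. Lemmas \ref{lem:eval} and \ref{lem:SE} give $\|T_Nv_N-(Tv)_N\|_2\to0$ for $v\in\V$. This proves the convergence of the matrix elements. Since $\V$ is dense, it also gives $\liminf_N\|T_N\|\ge\|T\|$.

For the upper bound, we use only countably many almost sure limits. Fix an outcome for which they all hold, and fix a free ultrafilter $\omega$. In the ultraproduct of the Hilbert spaces $\C^N$, we write $T_\omega$, $p_\omega$, and so on for the induced operators. Then $\|T_\omega\|=\lim_\omega\|T_N\|$. We split the ultraproduct into three subspaces that reduce both $p_\omega$ and $f_\omega$.

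Let $\Hi_1$ be the closed span of the vectors $(q_Nv_N)_N$, where $q\in\PP_0$ and $v\in\{k_{jl},\bar k_{jl},u^\beta,v^\beta\}$. By Lemmas \ref{lem:eval} and \ref{lem:SE}, it is isometric to a reducing subspace of $T$, and the isometry intertwines $T_\omega$ with $T$. So $T_\omega$ has norm at most $\|T\|$ on $\Hi_1$. Note that $f_\omega$ vanishes on $\Hi_1^\perp$.

Let $\Hi_2$ be the closed span of the vectors $(q_N\gamma_i)_N$ and $(q_N\bar\gamma_i)_N$, $q\in\PP_0$. Since $\gamma$ is independent of $U$, \eqref{eq:frame} shows that $\Hi_2\perp\Hi_1$. Together with $\tr q_N\to\psi(q)$, it also shows that the action of $\PP_0$ on $\Hi_2$ is a finite multiple of its action on $L^2(\PP_0,\psi)$. So $T_\omega$ has norm at most $\|p\|_\red$ on $\Hi_2$.

Let $\Hi_3=(\Hi_1\oplus\Hi_2)^\perp$. By Lemma \ref{lem:resample}(2), the range of $p_\omega-\tilde p_\omega$ is orthogonal to $\Hi_3$. The restriction of $T_\omega$ to $\Hi_3$ is therefore a compression of $\tilde p_\omega$. It has norm at most $\|p\|_\red$ by Lemma \ref{lem:resample}(1).

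By Theorem \ref{thm:calkin}, $\|p\|_\red=\|T\|_\ess\le\|T\|$. Thus $\lim_\omega\|T_N\|\le\|T\|$ for every $\omega$.
\end{proof}

\subsection{Entrywise products}

Call a reduced word \emph{open} if its first and last letters lie in $\A\cup\A^\tp$. The algebra $\PP$ is spanned by $\Cb$ and the elements $dwd'$, with $w$ open and $d,d'\in\Cb$. Let $p\mapsto p^\tp$ be the anti-automorphism of $\PP$ that exchanges $a$ with $a^\tp$ and fixes $\Cb$. Then $(p^\tp)_N=(p_N)^\tp$.

We will use the estimate
\begin{equation}\label{eq:rankone}
\big\|\kb xy\circ B\big\|=\frac1N\big\|\diag(x)B\diag(\bar y)\big\|\le\frac{\|x\|_\infty}{\sqrt N}\,\|y\|_2\,\|B\|.
\end{equation}
Likewise, the entries of $\kb xy$ are at most $N^{-1/2}\|x\|_\infty\|y\|_2$ in modulus.

\begin{lemma}\label{lem:hadamard}
If $w$ and $w'$ are open words, then $\max_{i,j}|w_N(i,j)|\to0$ almost surely, and
\[
w_N\circ w'_N\approx\psi(ww'^\tp)\,\kb11.
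\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:resample}, \eqref{eq:rankone}, and Schur's inequality $\|A\circ B\|\le\|A\|\|B\|$, it suffices to prove this for $\tilde w_N$ and $\tilde w_N'$. We condition on all the $\F_N$, so that the diagonal letters become deterministic. Both matrices are then $C$-Lipschitz functions of $\tilde U$ in the Hilbert--Schmidt norm.

\emph{Step 1: off-diagonal entries.} The law of $\tilde w$ is invariant under conjugation by diagonal sign matrices, so $\E\tilde w$ is diagonal. By \eqref{eq:conc},
\begin{equation}\label{eq:entries}
\E|\tilde w(i,j)|^2\le C/N\qquad(i\ne j).
\end{equation}
Moreover, outside an event of probability at most $CN^2e^{-c\sqrt N}$, every entry of $\tilde w$ is within $N^{-1/4}$ of its mean.

\emph{Step 2: diagonal entries.} We show by induction on the length of $w$ that $\max_i|\E\tilde w(i,i)|\to0$. With Step 1, this proves the first claim and gives $\E\max_{i,j}|\tilde w(i,j)|\to0$.

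Fix $i\ne j$. Let $\tilde w^\sigma$ be obtained by exchanging the $i$th and $j$th entries of every diagonal letter. Permutation invariance gives $\E\tilde w(j,j)=\E\tilde w^\sigma(i,i)$. The difference $\tilde w^\sigma-\tilde w$ is a sum of terms $\tilde w_1^\sigma(D^\sigma-D)\tilde w_2$, one for each factorization $w=w_1dw_2$ at a diagonal letter. Here $D=\diag(d_N)$, the matrix $D^\sigma-D$ is supported on $\{i,j\}$, and $w_2$ is a shorter open word. Hence
\[
|\E\tilde w(j,j)-\E\tilde w(i,i)|\le C\sum_{w_2}\E\max_{k,l}|\tilde w_2(k,l)|\to0,
\]
uniformly in $i$ and $j$. The average of these means is $\E\tr\tilde w$, which tends to $\psi(w)=0$ by Proposition \ref{prop:free}. This completes the induction.

\emph{Step 3: concentration in norm.} Let $B$ be the off-diagonal part of $\tilde w\circ\tilde w'$. The diagonal part tends to zero by Step 2. Let $\chi$ be the nearest point projection of $\C$ onto the disk of radius $N^{-1/4}$ centered at $0$. Define a matrix with zero diagonal by
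\[
B^\circ(i,j)=\chi\big(\tilde w(i,j)\big)\,\chi\big(\tilde w'(i,j)\big)\qquad(i\ne j).
\]
By Step 1, $B=B^\circ$ for large $N$ almost surely, and $\|\E B-\E B^\circ\|\to0$. The matrix $B^\circ$ is $CN^{-1/4}$-Lipschitz in $\tilde U$. For fixed unit vectors $x$ and $y$, \eqref{eq:conc} therefore gives
\[
\mathbb P\big(|\langle x,(B^\circ-\E B^\circ)y\rangle|>\varepsilon\big)\le4e^{-c\varepsilon^2N^{3/2}}.
\]
A union bound over a $\frac14$-net of size $e^{CN}$ shows that $B\approx\E B$.

\emph{Step 4: the mean.} By \eqref{eq:entries}, the deterministic matrix $\Gamma=\E B-\psi(ww'^\tp)\kb11$ has entries of size $O(1/N)$. Suppose that $\|\Gamma\|\ge\varepsilon$ along a subsequence. Choose unit vectors with $\Gamma y=\|\Gamma\|x$ and $\Gamma^*x=\|\Gamma\|y$. These equations force $\|x\|_\infty,\|y\|_\infty\le C/\varepsilon$. After passing to a further subsequence, $\diag(x)$ and $\diag(y)$ converge in $*$-distribution to variables $\xi$ and $\eta$, jointly with the diagonal letters. By Proposition \ref{prop:free},
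\[
\E\langle x,(\tilde w\circ\tilde w')y\rangle=\E\tr\big(\diag(\bar x)\,\tilde w\,\diag(y)\,\tilde w'^\tp\big)\to\psi(\bar\xi\,w\,\eta\,w'^\tp),
\]
where $\psi$ now denotes the free product trace with the enlarged diagonal algebra.

Since $w$ and $w'^\tp$ are open, the centered part of $\eta$ contributes only reduced words. The limit therefore equals $\psi(\eta)\psi(w'^\tp\bar\xi w)$. The same argument for $\bar\xi$ turns this into $\psi(\bar\xi)\psi(\eta)\psi(ww'^\tp)$. It follows that $\|\Gamma\|=\langle x,\Gamma y\rangle\to0$, a contradiction.
\end{proof}

Call a random sequence $(B_N)$ \emph{tame} if $B_N\approx T_N$ for some $T\in\TT$. By Theorem \ref{thm:strong}, $T$ is unique, and we refer to its symbol as the symbol of the sequence.

\begin{cor}\label{cor:tame}
Tame sequences are closed under linear combinations, products, transposes, and entrywise products. An entrywise product of tame sequences has its symbol in $\Cb$. The off-diagonal entries of a tame sequence tend to zero uniformly, almost surely.
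\end{cor}

\begin{proof}
Lemmas \ref{lem:eval} and \ref{lem:SE} give $S_NT_N\approx(ST)_N$, and $(T_N)^\tp=(JT^*J)_N$ by construction. For entrywise products, Schur's inequality reduces us to a spanning set of $\TT$. A factor $\kb{u_N}{v_N}$ gives a negligible product by \eqref{eq:rankone}, because $\|u_N\|_\infty=O(N^{1/4})$. For $d,d',e,e'\in\Cb$ and open words $w,w'$, Lemma \ref{lem:hadamard} gives
\begin{gather*}
d_N\circ e_N=(de)_N,\qquad d_N\circ(ewe')_N\approx0,\\
(dwd')_N\circ(ew'e')_N\approx\psi(ww'^\tp)\,\kb{(de)_N}{(\overline{d'e'})_N}.
\end{gather*}
In the first two formulas, $d_N$ and $e_N$ denote diagonal matrices. The last claim holds on the same spanning set.
\end{proof}

\subsection{A series-parallel reduction algorithm}

Corollary \ref{cor:tame} handles edges in series and in parallel. We now show that a graph admitting neither reduction has an edge that acts only through the size of its entries. The proof modifies the factorization of Mingo and Speicher \cite{MS12} at one place, suggested by Duffin's description of series-parallel networks \cite{Duf65}. Entrywise bounds play a related role for traces in \cite{GJKP26}.

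\begin{lemma}\label{lem:bridge}
Let $g$ be a graph operation with distinct roots, at least three vertices, and no loops or parallel edges. Suppose that $\hat g$ has no cut-vertex and that every vertex other than the roots has degree at least three. Then there is an edge $e$ such that, for all matrices $(B_f)_{f\in E}$,
\[
\|Z_g((B_f)_f)\|\le\max_{i,j}|B_e(i,j)|\prod_{f\ne e}\|B_f\|.
\]
\end{lemma}

\begin{proof}
Since $\hat g$ is $2$-connected, it has an $st$-numbering \cite{LEC67}. This is an ordering of the vertices from $\vin$ to $\vout$ in which every other vertex has both an earlier and a later neighbor. Transposing labels if necessary, we direct every edge forward. Give $\vin$ one external incoming leg and $\vout$ one external outgoing leg.

Let $(\delta_i)$ be the standard orthonormal basis of $\ell^2([N])$. To a vertex with $\alpha\ge1$ incoming and $\beta\ge1$ outgoing legs, associate the partial isometry
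\[
\sum_i\delta_i^{\otimes\beta}\big(\delta_i^{\otimes\alpha}\big)^*.
\]
Reading the graph in any topological order writes $Z_g$ as a product of these operators and the edge labels, each tensored with an identity, and permutations of tensor factors.

The penultimate vertex has at most one later neighbor, and so at least two earlier ones. Let $v$ be the first vertex with at least two earlier neighbors, and let $u$ be the last of those neighbors. Then $u\ne\vin$, so $u$ has exactly one earlier neighbor and at least two later ones. Let $e$ be the edge from $u$ to $v$. There is no other directed path from $u$ to $v$, since it would enter $v$ from a neighbor later than $u$.

Contracting $e$ therefore leaves an acyclic graph, and we may treat $u$, $e$, and $v$ as a single vertex. Its operator is
\[
\sum_{i,j}B_e(j,i)\,\big(\delta_i^{\otimes\beta}\otimes\delta_j^{\otimes\beta'}\big)\big(\delta_i\otimes\delta_j^{\otimes\alpha'}\big)^*,\qquad \alpha',\beta,\beta'\ge1.
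\]
The vectors on each side form an orthonormal family indexed by $(i,j)$, so this operator has norm $\max_{i,j}|B_e(i,j)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
We prove the following by induction on the number of edges. A bounded graph operation with tame labels gives a tame sequence. If the label of every cut-edge has its symbol in $\Cb$, then so does the result. This is clear when there are no edges, or when there is one edge joining distinct roots. Otherwise, we apply the first of the following rules that is available.

\emph{(1) The roots coincide.} Delete an edge at the root, and move the output to the other end of that edge. The resulting operation $g'$ is bounded, because $\widehat{g'}$ is the graph $g$. We have $Z_g=\Delta(BZ_{g'})$, where $B$ is the deleted label or its transpose. By induction and Corollary \ref{cor:tame}, this is tame with symbol in $\Cb$.

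\emph{(2) There is a loop, or $\hat g$ has a cut-vertex.} Then a subgraph $h$ with at least one edge meets the rest of $g$ in a single vertex $x$, and contains no root except possibly $x$. Rooted at $x$, it is a bounded operation with fewer edges. Its value is diagonal and tame, with symbol in $\Cb$. Delete $h$, and multiply its value into the label of a remaining edge at $x$.

\emph{(3) There are parallel edges.} Replace two of them by one edge, labeled by the entrywise product after a transposition if needed. The new graph is bounded. Indeed, after the roots are joined, it either has two vertices and a double edge, or has at least three vertices and no cut-vertex. The new edge may be a cut-edge, but the symbol of its label lies in $\Cb$.

\emph{(4) A vertex other than the roots has degree two.} Replace its two edges by one edge, labeled by the product after transpositions if needed. The new edge is a cut-edge only if both old edges were.

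\emph{(5) None of these rules applies.} Then Lemma \ref{lem:bridge} provides an edge $e$. Write $B_e=\Delta(B_e)+(B_e-\Delta(B_e))$. The entries of the second term tend to zero uniformly, so its contribution vanishes in norm. The first term amounts to contracting $e$ and multiplying $\Delta(B_e)$ into the label of a remaining edge at the merged vertex. Contraction creates no cut-edge in $g$ or in $\hat g$.

Rules (2)--(5) reduce the number of edges and preserve boundedness. They also preserve the condition on cut-edges, since the tame sequences with symbol in $\Cb$ are closed under products and transposes. This completes the induction. The formulas in Corollary \ref{cor:tame} involve only $\TT$ and $\psi$, so the resulting operator does not depend on the model.
\end{proof}

\section{Applications to random multi-matrix models}\label{sec:apps}

\subsection{Outliers}

\begin{proof}[Proof of Corollary \ref{cor:outliers}]
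Let $p$ be the symbol of $T$. By Corollary \ref{cor:tame} and Theorem \ref{thm:strong}, the moments of $S_N$ converge to those of $p$. As $\psi$ is faithful, the law of $p$ has support $\spec(p)$, which equals $\spec_\ess(T)$ by Theorem \ref{thm:calkin}. This proves (1).

Let $f=\sum_\beta\kb{u^\beta}{v^\beta}\in\TT$. For a polynomial $q$, the same two results give
\begin{equation}\label{eq:cont}
\|q(S_N)-f_N\|\to\|q(T)-f\|,\qquad \langle u_N,q(S_N)v_N\rangle\to\langle u,q(T)v\rangle.
\end{equation}
By uniform approximation, this holds for all continuous $q$. Taking $f=0$ and $q$ a bump function proves (2).

For (3), choose $q$ equal to the indicator function of $I$ near $\spec(T)$. Then $q(T)=\Pi$, and $q(S_N)=\Pi_N$ for large $N$. Since $\V$ is dense, there is a projection $f$ onto a subspace of $\V$ of dimension $\operatorname{rank}\Pi$ with $\|\Pi-f\|<\frac12$. By Lemma \ref{lem:SE}, $f_N$ is within $o(1)$ of a projection of that rank. By \eqref{eq:cont}, this projection is eventually at distance less than $1$ from $\Pi_N$, so the ranks agree. The last claim is the second limit in \eqref{eq:cont}.
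\end{proof}

\subsection{Examples}

Let $W_N$ be a GUE matrix, with standard semicircular limit $s$. The Chebyshev polynomials $(Q_n)_{n\ge0}$ form an orthonormal basis of $L^2(\C[s])$ in which multiplication by $s$ is the sum of the shift and its adjoint. Hence
\[
\pi(s)=\ell+\ell^*,\qquad \ell(Q_n\otimes m)=Q_{n+1}\otimes m,
\]
where $\ell$ is an isometry of $\Hi$ onto the closure of $K$. The row sums of $W_N$ correspond to the standard complex Gaussian variable $\zeta=\ell1$. We write $P=\kb11$.

\begin{eg}[A degenerate traffic that creates an outlier]
By Lemma \ref{lem:hadamard}, $\pi(s\circ s^\tp)=P$. For real $\theta$, the matrix $W_N+\theta\,W_N\circ W_N^\tp$ therefore corresponds to $\ell+\ell^*+\theta P$. If $|\theta|>1$, there is exactly one outlier. It converges to $\theta+\theta^{-1}$, the eigenvalue belonging to $\sum_n\theta^{-n}\ell^n1$.
\end{eg}

\begin{eg}[The free product does not give the norm]\label{eg:failure}
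Take six independent GUE matrices, with limits $s_j$ and row sums $\zeta_j=\pi(s_j)1$. Set
\[
d_j=\frac{\bar\zeta_j}{\max(|\zeta_j|,\varepsilon)},\qquad p=\sum_{j=1}^6d_js_j\in\A*\Cb.
\]
In the reduced free product, we may write $s_j=\ell_j+\ell_j^*$, where the creation operators satisfy $\ell_i^*d\ell_j=\delta_{ij}\E[d]$ for $d\in\Cb$. Both $\sum_jd_j\ell_j$ and $\sum_jd_j\ell_j^*$ then have norm at most $\sqrt6$, so $\|p\|_\red\le2\sqrt6<4.9$. On the other hand, as $\varepsilon\to0$,
\[
\langle1,\pi(p)1\rangle=\sum_j\E[d_j\zeta_j]\to6\,\Gamma(3/2)>5.3.
\]
For small $\varepsilon$, it follows that $\lim_N\|p_N\|>\|p\|_\red$. Thus $\A$ and the diagonal algebra are asymptotically free, but not strongly so.
\end{eg}

The operator $\pi(t)$ can also be used to rule out outliers. We illustrate this with bounded versions of the Markov matrix $W_N-\rDeg(W_N)$ discussed in \cite{AM20}.

\begin{cor}
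Let $f:\C\to\mathbb R$ be bounded and continuous, and let $\mu$ be the law of $f(\zeta)$. Almost surely, the spectrum of $W_N+f(\rDeg W_N)$ converges in the Hausdorff metric to the support of $\mu\boxplus\mu_{\mathrm{sc}}$, where $\mu_{\mathrm{sc}}$ is the semicircle law.
\end{cor}

\begin{proof}
Let $T=\ell+\ell^*+f(\zeta)$. By Corollary \ref{cor:outliers}, it suffices to show that $\lambda-T$ is invertible for every real $\lambda$ outside this support. Let $m$ be the Cauchy transform of $\mu\boxplus\mu_{\mathrm{sc}}$ at $\lambda$. By Biane's description of the support \cite{Bia97} (see also \cite[Section 2]{CDFF11}), the variable $r=(\lambda-m-f(\zeta))^{-1}$ is bounded, with $\E r=m$ and $\E r^2<1$.

Set $b=\E[r\zeta]$ and $c=\E[r(|\zeta|^2-1)]$. The variables $1,\zeta,\bar\zeta,|\zeta|^2-1$ are orthonormal, so Bessel's inequality gives $m^2+2|b|^2+c^2<1$. In particular $b\ne1$, and
\begin{equation}\label{eq:bessel}
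|mc|<\tfrac12-|b|^2\le(1-|b|)^2\le|1-b|^2.
\end{equation}

If $v\perp1$, then $\ell v$ is independent of $\zeta$. It follows that $\ell^*r\ell=m+cP$ and $Pr\ell=bP$. It also follows that $r\ell$ preserves $1^\perp$ and has norm $(\E r^2)^{1/2}<1$ there. Since $b\ne1$, the operator $1-r\ell$ is invertible. Expanding the right-hand side verifies the identity
\[
\lambda-T=(1-r\ell)^*\Big(r^{-1}-\frac{c}{|1-b|^2}P\Big)(1-r\ell).
\]
The middle factor is a rank one perturbation of $r^{-1}$. It is invertible unless $mc=|1-b|^2$, which \eqref{eq:bessel} excludes.
\end{proof}

\begin{rem}\label{rem:relations}
Definition \ref{def:model} requires the matrices to satisfy the algebraic relations of their limit exactly. Strong convergence alone is not enough. The matrix $Y_N=(\log N)^{-1/4}W_N$ converges strongly to $0$, but its largest row sum has order $(\log N)^{1/4}$. Hence $\|\min(1,|\rDeg Y_N|)\|\to1$, although the same function of the limit is $0$.
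\end{rem}

\end{document}
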